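\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Proof for the Price of Anarchy in\\
Bilateral Network Formation in an Adversary Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Kliemann's adversary model, $n$ players form links by mutual consent, paying
$\alpha$ for each, and then one link is destroyed at random. Each player also
pays for the expected number of players she can no longer reach. For a uniformly
chosen link, Kliemann (2013) bounded the price of anarchy by a constant when
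$\alpha>\frac12$, and also for $\alpha$ down to about $\frac18$, by analyzing
long paths in the bridge tree.

We replace that analysis by a single summation. A player with highest
disconnection cost gains from a new link at least as much as her partner does, so
in equilibrium none of her possible partners can gain much. Adding up these gains
shows that the price of anarchy is less than $3$ for all $n\ge3$ and all
$\alpha>0$. The constant $3$ is best possible. We also prove the companion bound
$\Theta(1+\frac n\alpha)$ for the adversary that destroys a most harmful link,
for $n\ge5$ and $\alpha>1$.
\end{abstract}

\noindent\textbf{Bibliographic Note.}
The results reproved here are Theorems~2 and~3 of~\cite{Kli13}. All numbers and
comparisons refer to the arXiv version of that work; the later journal version
was not consulted. No proof below depends on a cited result.

\section{Network Formation Games}

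Fix a set $V$ of $n\ge3$ \emph{players} and a \emph{link cost} $\alpha>0$. Under
\emph{bilateral link formation}, players pay $\alpha$ for every link they
request, and a link is built when both endpoints request it. As in~\cite{Kli13},
we consider only profiles without unanswered requests. Such a profile is the same
thing as a simple graph $G=(V,E)$. We write $m:=|E|$, and $vw$ for the link
$\{v,w\}$. Given an \emph{indirect cost} $I_v(G)$, the cost of player $v$ and the
\emph{social cost} are
\[
  C_v(G):=\alpha\deg_G(v)+I_v(G),\qquad C(G):=\sum_{v\in V}C_v(G).
\]
The least social cost of a graph on $V$ is denoted $\OPT$.

A graph is \emph{pairwise stable} (PS) if
\begin{enumerate}
\item[(a)] no player can strictly lower her cost by removing one of her links, and
\item[(b)] adding any missing link would strictly raise the cost of at least one
of its endpoints.
\end{enumerate}
It is a \emph{pairwise Nash equilibrium} (PNE) if (b) holds and no player can
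strictly lower her cost by removing any set of her links. The \emph{price of
anarchy} is the maximum of $C(G)/\OPT$ over all equilibria $G$ of the kind in
question. Every PNE is PS. We therefore prove upper bounds for PS graphs and
lower bounds with PNE, and each bound then holds for both concepts.

\section{Adversary Model}

Let $G$ be connected. The \emph{relevance} $\rel(e,v)$ of a link $e$ for a player
$v$ is the number of vertices that $v$ cannot reach in $G-e$. If $e$ is a bridge,
the vertex sets of the two components of $G-e$ are its \emph{sides}, and $\nu(e)$
is the size of a smaller side. Then $\rel(e,v)$ is the size of the side not
containing $v$. For a non-bridge, all relevances are $0$ and we put $\nu(e):=0$.
The \emph{separation} of $e$ is
\[
  \sep(e):=\sum_{v\in V}\rel(e,v)=2\,\nu(e)\,(n-\nu(e)).
\]

An \emph{adversary} destroys one link of $G$, choosing $e$ with probability
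$\Pr(e)$. The indirect cost, here called \emph{disconnection cost}, is
$I_v(G):=\sum_{e\in E}\rel(e,v)\Pr(e)$; it is $\infty$ if $G$ is disconnected.
With $D(G):=\sum_{v}I_v(G)$ denoting total disconnection cost, we have
\begin{equation}\label{eq:social}
  C(G)=2m\alpha+D(G),\qquad D(G)=\sum_{e\in E}\sep(e)\Pr(e).
\end{equation}
The \emph{simple-minded} adversary has $\Pr(e)=\frac1m$ for all $e$. The
\emph{smart} adversary chooses uniformly among the \emph{critical} links, which
are those with maximum $\sep(e)$ or, equivalently, maximum $\nu(e)$.

\section{Previous and Related Work}

Pairwise stability is due to Jackson and Wolinsky~\cite{JW96}. For network
formation with distance costs, the price of anarchy was studied by Fabrikant et
al.~\cite{FLM03} in the unilateral case and by Corbo and Parkes~\cite{CP05} in
the bilateral case. The adversary model is Kliemann's. He treated unilateral link
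formation in~\cite{Kli11}, and in~\cite{Kli12} he obtained
$O(1+\sqrt{n/\alpha})$ for the simple-minded adversary with bilateral link
formation and $\alpha>\frac12$. Swap equilibria in this model are the subject
of~\cite{KSS17}.

The closest work is~\cite{Kli13}, and we know of no simpler proof of its main
theorem than the one given there. For the simple-minded adversary, that theorem
states the following bounds on the price of anarchy, for PS and for PNE:
\begin{equation}\label{eq:old}
\begin{cases}
  1+6\,(1+o(1)) & \text{if }\alpha>\frac12,\\[2pt]
  \max\bigl\{1,\frac1{\sqrt{8\alpha}}\bigr\}+6\,(1+o(1))
    & \text{if }\frac18\bigl(1+\frac1{n-1}\bigr)^2\le\alpha\le\frac12 .
\end{cases}
\end{equation}
Smaller $\alpha$ is left open. The proof first bounds the number of links, using
earlier results on chord-free graphs and on sums of relevances. It then roots the
bridge tree, classifies paths by the end from which their relevance is small,
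shows that essentially only one path can be long, and applies an earlier diameter
bound to the remainder. For the smart adversary, \cite{Kli13} gives
$\Theta(1+\frac n\alpha)$ when $\alpha>2$ and $n\ge9$.

\paragraph{Our Contribution.}
Theorem~\ref{thm:main} replaces both lines of~\eqref{eq:old} by the bound $3$,
valid for all $\alpha>0$ and $n\ge3$. The proof uses no bridge tree, no path
lengths, and no case distinction on $\alpha$. The key observation is that the
endpoints of a newly added link have \emph{equal} disconnection cost afterwards,
so the one who was worse off gains more. Hence the consent of a worst-off player
can be taken for granted, and we may sum over the links to her
(Lemma~\ref{lem:sep}). This step needs no bound on the number of links; such a
bound follows from it instead (Lemma~\ref{lem:links}).
Proposition~\ref{prop:tight} shows that $3$ is optimal, and
Theorem~\ref{thm:smart} covers the smart adversary.

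Several ingredients are borrowed. The inequality in Remark~\ref{rem:bypass} is a
slightly sharper form of the bypass estimate in~\cite[Remark~4]{Kli13}. The idea
of selling a link that affects no relevance is also from there, and the graph in
Theorem~\ref{thm:smart} is a variant of Kliemann's three stars.
Remark~\ref{rem:spare} is the standard argument for sparse connectivity
certificates~\cite{NI92}. Comparing all players with one fixed player is a
familiar device for distance costs, see for example~\cite{AEE06}.

\paragraph{Open Problems.}
Our example for the optimality of $3$ has $\alpha\approx\frac1{2n}$. We do not
determine the best constant for fixed $\alpha$.

\section{Optima and Equilibria}

A disconnected graph violates (b), since an infinite cost cannot rise. So PS
graphs are connected. A graph of finite social cost has at least $n-1$ links, and
the cycle has no bridge. Hence, for every adversary,
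\begin{equation}\label{eq:opt}
  2(n-1)\,\alpha\le\OPT\le2n\alpha .
\end{equation}
The following remark limits the number of links in equilibria for both
adversaries.

\begin{remark}\label{rem:spare}
A connected graph $G$ with $m>2(n-1)$ has a non-bridge $f$ such that every other
link has the same relevances in $G-f$ as in $G$.
\end{remark}

\begin{proof}
At least $n$ links lie outside a spanning tree, so they contain a cycle. Let $f$
be a link of this cycle. In $G-f$, the endpoints of $f$ are joined by two
link-disjoint paths, one in the tree and one along the cycle. For each $e\ne f$,
one of these paths survives in $G-f-e$. Thus $G-f-e$ and $G-e$ split $V$ into the
same components.
\end{proof}

\section{Simple-Minded Adversary}

In this section $I_v(G)=\frac1m\sum_{e}\rel(e,v)$ and
$D(G)=\frac1m\sum_e\sep(e)$.

\subsection{Bounding Total Separation}

Let $B(v,w)$ be the set of bridges that have $v$ and $w$ on different sides, and
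put
\[
  r(v,w):=\sum_{e\in B(v,w)}\rel(e,v).
\]
Every link outside $B(v,w)$ has the same relevance for $v$ as for $w$.

\begin{remark}\label{rem:bypass}
If $G$ is connected and $vw$ is a missing link, then
\[
  I_w(G+vw)=I_v(G+vw)\le I_v(G)-\frac{r(v,w)}m .
\]
\end{remark}

\begin{proof}
In $G+vw$, neither $vw$ nor any link of $B(v,w)$ is a bridge, and all other links
keep their relevances. So both costs on the left equal
\[
  \frac1{m+1}\sum_{e\in E\setminus B(v,w)}\rel(e,v)
  \;\le\;\frac1{m}\sum_{e\in E\setminus B(v,w)}\rel(e,v)
  \;=\;I_v(G)-\frac{r(v,w)}m .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sep}
Every PS graph $G$ satisfies $D(G)<2(n-1)\,\alpha$.
\end{lemma}

\begin{proof}
Let $w$ be a player with maximum $I_w(G)$. We claim that
\begin{equation}\label{eq:claim}
  r(v,w)<m\alpha\qquad\text{for all }v\ne w .
\end{equation}
Suppose first that $vw$ is missing. By Remark~\ref{rem:bypass} and
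$I_w(G)\ge I_v(G)$, adding it lowers the disconnection cost of \emph{both}
endpoints by at least $r(v,w)/m$. By (b), this is less than $\alpha$.

Now suppose that $e=vw$ is present, so $B(v,w)\subseteq\{e\}$. If $e$ is not a
bridge, then $r(v,w)=0$. If $e$ is a bridge, then $v$ is not a leaf, since
otherwise $I_v(G)-I_w(G)=\frac{n-2}m>0$. So there is a vertex $v'\neq v$ on $v$'s
side of $e$. It is not adjacent to $w$, because $e$ is a bridge. By the first
case, $r(v,w)=\rel(e,v')\le r(v',w)<m\alpha$. This proves~\eqref{eq:claim}.

Sum~\eqref{eq:claim} over all $v\ne w$. A bridge $e$ with $s$ vertices on $w$'s
side contributes $s$ to $r(v,w)$ for each of the $n-s$ vertices $v$ on the other
side, and nothing for the remaining $v$. In total it contributes
$s(n-s)=\frac12\sep(e)$. Therefore
\[
  \frac m2\,D(G)=\frac12\sum_{e\in E}\sep(e)=\sum_{v\ne w}r(v,w)
  <(n-1)\,m\alpha .\qedhere
\]
\end{proof}

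\subsection{Bounding Total Building Cost}

\begin{lemma}\label{lem:links}
Every PS graph $G$ has $m\le2(n-1)$.
\end{lemma}

\begin{proof}
Otherwise take $f$ from Remark~\ref{rem:spare}, and let $v$ be an endpoint of
$f$. Removing $f$ saves $v$ the amount $\alpha$ and changes only the denominator
of her disconnection cost, from $m$ to $m-1$. By Lemma~\ref{lem:sep},
\[
  I_v(G-f)-I_v(G)=\frac{I_v(G)}{m-1}\le\frac{D(G)}{2(n-1)}<\alpha ,
\]
contradicting (a).
\end{proof}

\begin{theorem}\label{thm:main}
For the simple-minded adversary, all $n\ge3$, and all $\alpha>0$, the price of
anarchy for PS and for PNE is less than $3$.
\end{theorem}

\begin{proof}
Let $G$ be PS. By~\eqref{eq:social}, Lemmas~\ref{lem:sep} and~\ref{lem:links},
and~\eqref{eq:opt},
\[
  C(G)=2m\alpha+D(G)<4(n-1)\,\alpha+2(n-1)\,\alpha\le3\,\OPT .\qedhere
\]
\end{proof}

\subsection{Tightness}

\begin{proposition}\label{prop:tight}
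For $n\ge5$ and $\alpha=\frac1{2n-6}$, there is a PNE $G$ with
$C(G)\ge(3-\frac7n)\,\OPT$.
\end{proposition}

\begin{proof}
Take the complete bipartite graph with two \emph{hubs} in one class and $n-3$
vertices in the other, and attach a leaf $p$ to one hub. Then $m=2n-5\ge n$ and
$\alpha=\frac1{m-1}$. The link at $p$ is the only bridge, so each $v\ne p$ has
$I_v(G)=\frac1m<\alpha$. Every missing link has such an endpoint, whose cost it
would strictly raise. So (b) holds.

Suppose a player $v$ removes $k\ge1$ links and the graph stays connected; in
particular $v\ne p$. If $v$ is a hub, then $k$ of her neighbors become leaves.
Otherwise $k=1$ and $v$ becomes a leaf. Counting the link at $p$, there are now
at least $k+1$ bridges. So the disconnection cost of $v$ rises from less than
$\alpha$ to at least $\frac{k+1}{m-k}\ge(k+1)\,\alpha$, which outweighs the
saving $k\alpha$. Hence $G$ is a PNE. Finally $D(G)=\frac{2(n-1)}m$, so
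by~\eqref{eq:opt},
\[
  \frac{C(G)}{\OPT}\ge\frac mn+\Bigl(1-\frac1n\Bigr)\Bigl(1-\frac1m\Bigr)
  \ge\Bigl(2-\frac5n\Bigr)+\Bigl(1-\frac2n\Bigr).\qedhere
\]
\end{proof}

\section{Smart Adversary}

\begin{theorem}\label{thm:smart}
For the smart adversary, the price of anarchy for PS and for PNE is at most
$2+\frac n{2\alpha}$. If $n\ge5$ and $\alpha>1$, it is at least
$\frac45\bigl(1+\frac n{6\alpha}\bigr)$, and hence $\Theta(1+\frac n\alpha)$.
\end{theorem}

\begin{proof}
Removing a link $f$ as in Remark~\ref{rem:spare} changes no disconnection cost:
either there are no bridges before or after, or the critical links and their
relevances stay the same. So by (a), a PS graph has $m\le2(n-1)$. Since
$\sep(e)\le\frac{n^2}2\le n(n-1)$ for every link, \eqref{eq:social}
and~\eqref{eq:opt} give the upper bound.

For the lower bound, let $k:=\lfloor\frac{n-2}3\rfloor\ge1$. Take stars
$U_1,U_2,U_3$ on $k+1$, $k$, and $k$ vertices, and join their centers to a
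further vertex $u$ by links $e_1,e_2,e_3$. Attach the remaining $n-3k-2$ vertices
to $u$ as leaves. In this tree $G$ we have $\nu(e_1)=k+1$ and
$\nu(e_2)=\nu(e_3)=k$, and all other links have $\nu=1$. Thus $e_1$ is the only
critical link.

Every removal disconnects $G$, so $G$ is a PNE once we check (b). Adding a link
$xy$ creates no bridge, and a bridge with $x$ and $y$ on the same side remains a
bridge with the same sides. If this applies to $e_1$, then $e_1$ remains the only
critical link, and $x$ and $y$ pay $\alpha$ for nothing. Otherwise, say
$x\in U_1$ and $y\notin U_1$, so $I_y(G)=k+1$. At least one of $U_2,U_3$ contains
neither $x$ nor $y$, so $e_2$ or $e_3$ remains a bridge. Every critical link $e$
of $G+xy$ therefore has $\rel(e,y)\ge\nu(e)\ge k$. Hence $y$ gains at most
$1<\alpha$, and (b) holds.

Since $\frac{n-1}3\le k+1\le\frac n2$, we have
$D(G)=2(k+1)(n-k-1)\ge\frac{n(n-1)}3$. By~\eqref{eq:opt},
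\[
  \frac{C(G)}{\OPT}\ge\frac{2(n-1)\,\alpha+n(n-1)/3}{2n\alpha}
  =\frac{n-1}n\Bigl(1+\frac n{6\alpha}\Bigr)
  \ge\frac45\Bigl(1+\frac n{6\alpha}\Bigr).\qedhere
\]
\end{proof}

\end{document}
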